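\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\qed{\hfill $\Box$}

\title{There is no formula for optimal hypergraph packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divisibility conditions decide whether a large complete hypergraph, possibly coloured or directed, can be decomposed into copies of a given one. We show that the corresponding optimisation problem has no comparable answer. There is an edge-coloured $3$-digraph whose packing number is not eventually a quasi-polynomial, and no algorithm can approximate the leading constant in the number of uncovered arcs. The same holds for uncoloured $r$-digraphs, and for partial Steiner $(n,k,3)$ systems whose leave must decompose into copies of a given $3$-graph. By contrast, Caro and Yuster gave an explicit formula for the packing number of every graph.
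\end{abstract}

\section{Introduction}

How close can one come to a design that does not exist? Given an $r$-graph $H$, an {\em $H$-packing} of the complete $r$-graph $K^r_n$ is a set of edge-disjoint copies of $H$, and its {\em leave} consists of the uncovered edges. The largest size of a packing is the {\em packing number}. When $H$ is a clique this is the largest size of a partial Steiner system, or of a constant weight code.

R\"odl \cite{R} proved the conjecture of Erd\H{o}s and Hanani \cite{EH} that one can cover all but $o(n^r)$ edges. For large $n$ we also know when the leave can be empty: the obvious divisibility conditions suffice. This is due to Wilson \cite{W} for graphs, to Keevash \cite{K1} for cliques, and to Glock, K\"uhn, Lo and Osthus \cite{GKLO} for all $H$. Keevash \cite{K2,K3} extended it to hypergraphs with coloured and directed edges.

The next question is to find the packing number for the other large values of $n$. For graphs it was answered completely by Caro and Yuster \cite{CY}. If $H$ has $h$ edges and its degrees have greatest common divisor $d$, then for large $n$ the packing number is
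\[ \Big\lfloor \frac{dn}{2h} \Big\lfloor \frac{n-1}{d} \Big\rfloor \Big\rfloor, \]
or one less in some explicit residue classes. In particular it is {\em eventually a quasi-polynomial}, i.e.\ there is a modulus such that for large $n$ it agrees with a polynomial on each residue class. For $3$-graphs the case $H=K^3_4$ was completed by Bao and Ji \cite{BJ}, and larger cliques were studied by Javadi, Poorhadi and Fallah \cite{JPF}. The strategy for large $n$ is to find a smallest leave whose removal repairs the divisibility conditions, and then to apply a decomposition theorem. As the second step is now available in great generality, one might expect a general formula.

We will show that there is none, in two different senses. First, packing numbers need not be eventually quasi-polynomial. For any $\theta<1$ there is a problem in which, along an arithmetic progression, the optimal leave exceeds $n/3$ by at least $n^\theta$, but only by $o(n)$. Second, when the optimal leave has size $(\gamma+o(1))n$, no algorithm can approximate $\gamma$. Both statements hold for a single edge-coloured $3$-digraph, and for a single uncoloured $r$-digraph. They also have analogues without colours or directions, for partial Steiner $(n,k,3)$ systems in which the leave must decompose into copies of a given $3$-graph $F$. We do not settle the classical case in which $F$ is a single edge.

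The reason lies in the first step of the above strategy. The leave of a graph packing is constrained only by its size and its degrees. For $3$-graphs there are also constraints on pairs, and these tell neighbouring triples how to fit together. We arrange that a leave of nearly the least conceivable size describes a collection of permutations obeying prescribed local rules at most points, and conversely. Non-computability then follows from the work of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV} on the Aldous--Lyons conjecture. The failure of quasi-polynomiality does not use their work, and comes from an explicit set of rules. Undecidability is known elsewhere in extremal combinatorics, for homomorphism density inequalities (Hatami and Norine \cite{HN}) and in hypergraph Tur\'an theory (Li and Liu \cite{LL}). We are not aware of an earlier result of this kind for packings of complete hypergraphs.

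We state our results in section \ref{sec:res}. Section \ref{sec:tests} treats local rules for permutations, and section \ref{sec:cong} converts them into congruences for degrees. In sections \ref{sec:steiner} and \ref{sec:di} we realise these congruences as the divisibility conditions of packing problems. Section \ref{sec:end} contains some open questions.

\section{Two packing problems} \label{sec:res}

We start with the problem that has no colours or directions. We identify hypergraphs with their edge sets. The maximum degree always refers to degrees of single vertices.

\begin{defn}
For a $3$-graph $F$ and $k>3$, let $D(n,k,F)$ be the largest size of a $K^3_k$-packing of $K^3_n$ whose leave has an $F$-decomposition, if there is such a packing.
\end{defn}

\begin{theo} \label{steiner}
Let $n \to \infty$ with $n \equiv k(k-1)$ mod $k(k-1)(k-2)$.
\begin{enumerate}
\item For any $\theta<1$ there are $k$, $F$ and a rational $\kappa$ such that
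\[ n^\theta \le \tbinom{n}{3} / \tbinom{k}{3} - \kappa n - D(n,k,F) = o(n). \]
\item No algorithm, given $k$ and $F$ for which $D(n,k,F) = \tbinom{n}{3} / \tbinom{k}{3} - (\kappa+o(1))n$ for some real $\kappa$, outputs a number within $1$ of $\kappa$.
\end{enumerate}
\end{theo}

In our second problem there is no restriction on the leave.

\begin{defn}
An {\em arc} on $V$ of colour $d \in [s]$ is an injection $\phi:[r] \to V$ labelled by $d$. An {\em $s$-coloured $r$-digraph} is a set of arcs. It is {\em simple} if its arcs have distinct images, and {\em balanced} if each colour has the same number $h>0$ of arcs. Let $KD^{r,s}_n$ consist of all $s(n)_r$ arcs on $[n]$, where $(n)_r = n(n-1)\cdots(n-r+1)$.

For balanced $H$, let $\ell(n,H)$ be the number of uncovered arcs of each colour in a largest $H$-packing of $KD^{r,s}_n$, where copies of $H$ must respect colours. Thus the packing number is $((n)_r - \ell(n,H))/h$.
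\end{defn}

\begin{theo} \label{di}
Let $\mc{H}$ be either the class of simple balanced coloured $3$-digraphs, or the class of simple uncoloured $r$-digraphs with $r$ arbitrary.
\begin{enumerate}
\item For any $\theta<1$ there are $H \in \mc{H}$ and an infinite arithmetic progression on which, for large $n$,
\[ n^\theta \le \ell(n,H) - n/3 = o(n). \]
\item No algorithm, given $H \in \mc{H}$, an arithmetic progression along which $\ell(n,H)/n$ converges, and a rational $\eta>0$, outputs a number within $\eta$ of the limit.
\end{enumerate}
\end{theo}

A polynomial that is $o(n)$ is constant, so part (i) of each theorem (with $\theta>0$) gives a packing number that is not eventually a quasi-polynomial.

Next we state the decomposition results that we need. A $3$-graph is {\em $K^3_k$-divisible} if the degree of each set of size $i \le 2$ is a multiple of $\binom{k-i}{3-i}$. For an $s$-coloured $r$-digraph $G$ and an injection $\psi:[i] \to V(G)$, the {\em degree vector} $G(\psi)^*$ has a coordinate for each $d \in [s]$ and injection $\pi:[i] \to [r]$, which counts the arcs $\phi$ of colour $d$ with $\phi \circ \pi = \psi$. We call $i$ its {\em level}. We say $G$ is {\em $H$-divisible} if for $0 \le i \le r$ each degree vector of $G$ at level $i$ is an integer combination of those of $H$ at level $i$.

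\begin{theo}[Keevash] \label{decomp}
Fix $\Delta$, $k$ and a simple balanced $s$-coloured $r$-digraph $H$ with $r \ge 2$. Let $n$ be large.
\begin{enumerate}
\item If $L \subseteq K^3_n$ has maximum degree at most $\Delta$ and $K^3_n \setminus L$ is $K^3_k$-divisible, then $K^3_n \setminus L$ has a $K^3_k$-decomposition.
\item If $L \subseteq KD^{r,s}_n$ has maximum degree at most $\Delta$ and $KD^{r,s}_n \setminus L$ is $H$-divisible, then $KD^{r,s}_n \setminus L$ has an $H$-decomposition.
\end{enumerate}
\end{theo}

Part (i) is a case of the theorem of \cite{K1} on typical hypergraphs (see also \cite[Theorem 2.2]{K3}). Part (ii) is the case of \cite[Theorem 7.4]{K3} with one part, trivial groups $\Lambda^d$ and a complete complex $\Phi$. For its regularity hypothesis, give weight $(n)_r/(h (n)_{|V(H)|})$ to each embedding of $H$ that avoids $L$. If $L$ is empty then each arc gets total weight $1$. In general each arc outside $L$ gets $1-O(1/n)$. Indeed, as $H$ is simple, once one arc of $H$ has been placed every other arc still has a free vertex, and so lands in $L$ with probability $O(1/n)$. The same estimate gives the extendability hypothesis.

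\section{Tests for permutations} \label{sec:tests}

The following is the notion of a subgroup test from \cite{BCLV}, with all challenges merged into one.

\begin{defn}
A {\em test} consists of a finite set $S$, a finite set $K$ of words in the free group on $S$, and a family $\mc{D}$ of subsets of $K$. An {\em action} on a finite set $X$ assigns a permutation of $X$ to each element of $S$. A point $x \in X$ {\em passes} if $\{w \in K: wx=x\} \in \mc{D}$, and otherwise it {\em fails}.
\end{defn}

We will use two kinds of test. The first comes from applying the reduction from tailored games to subgroup tests (the second main theorem of \cite{BCLV}) to \cite[Theorem 1.1]{BCV}.

\begin{theo}[Bowen, Chapman, Lubotzky, Vidick] \label{AL}
There is an algorithm that, given a Turing machine $M$, outputs a test and a rational $\varepsilon \in (0,1)$ with the following properties. If $M$ halts then there is an action on a nonempty finite set in which every point passes. If $M$ does not halt then in any action on a finite set $X$ at least $\varepsilon |X|$ points fail.
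\end{theo}

The second kind can be passed by nearly all points, but only in very large actions. Slofstra \cite{S} obtained such behaviour for approximate representations of a group, by using finitely many relations to force many independent qubits. We borrow this idea, in a classical form that needs only an entropy argument. Our model is built on a group of Houghton \cite{Ho}.

\begin{lemma} \label{slow}
For each integer $j \ge 2$ there are a test and $c>0$ such that any action on a finite set $X$ has at least $c|X|^{1-1/j}$ failing points, but there are actions in which the proportion of failing points is arbitrarily small.
\end{lemma}

\nib{Proof.}
Let $q=6^{2j}$. The generators are $y,z,\rho,\sigma,\tau$ and $t_0,\dots,t_{q-1}$, and we write $w=y\rho$. In any action, let $\lambda(x) \in \Z_q$ be the least $i$ with $t_i x=x$, or $0$ if there is none. Let $\lambda_i(x) = \lambda(z^{-i}x)$, so that $\lambda_{i+1}(zx)=\lambda_i(x)$. We declare that $x$ passes if
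\begin{gather*}
\rho z x = z \rho x, \qquad yzx = zy\sigma x, \qquad \sigma w x = w \sigma x, \qquad \tau y x = y \tau x, \\
\lambda_1(\rho x) = \lambda_2(yx) = \lambda_1(\sigma x) = \lambda_1(\tau x) = \lambda_1(x), \qquad \lambda_0(\tau x) = \lambda_0(x)+1.
\end{gather*}
This depends only on which of finitely many words fix $x$, so it is a test.

Consider an action on $X \ne \emptyset$ with $f$ failing points. We claim that for $i \ge 1$ each of
\[ \lambda_i(\rho x), \qquad \lambda_{i+1}(yx), \qquad \lambda_i(\sigma x), \qquad \lambda_i(\tau x) \]
equals $\lambda_i(x)$ for all but at most $6^{i-1}f$ points $x$. This is clear for $i=1$. For the induction step we use the chains
\begin{align*}
\lambda_{i+1}(\rho zx) &= \lambda_{i+1}(z\rho x) = \lambda_i(\rho x) = \lambda_i(x) = \lambda_{i+1}(zx), \\
\lambda_{i+2}(yzx) &= \lambda_{i+2}(zy\sigma x) = \lambda_{i+1}(y\sigma x) = \lambda_i(\sigma x) = \lambda_i(x) = \lambda_{i+1}(zx), \\
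\lambda_{i+1}(\sigma wx) &= \lambda_{i+1}(w\sigma x) = \lambda_i(\sigma x) = \lambda_i(x) = \lambda_{i+1}(wx), \\
\lambda_{i+1}(\tau yx) &= \lambda_{i+1}(y\tau x) = \lambda_i(\tau x) = \lambda_i(x) = \lambda_{i+1}(yx).
\end{align*}
Each chain uses that $x$ passes, and at most five instances of the induction hypothesis at images of $x$ under fixed permutations. So it holds for all but at most $6^i f$ points. As $z$, $w$ and $y$ are permutations, the claim follows.

Let $N \ge 1$ be least with $6^{jN}>|X|$, and let $\mu$ be the law of $(\lambda_0(x),\dots,\lambda_N(x))$ for uniform $x \in X$. For all but at most $6^N f$ points, applying $\tau$ adds $e_0=(1,0,\dots,0)$ to this vector. Hence
\[ \tfrac12 \sum_v |\mu(v+e_0)-\mu(v)| \le \delta := 6^N f/|X|. \]
The measure $\mu'(v) = \min_i \mu(v+ie_0)$ therefore has mass at least $1-q\delta$. By concavity of conditional entropy, $H(\lambda_0 \mid \lambda_1,\dots,\lambda_N) \ge (1-q\delta)\log q$. The sequence $(\lambda_i)$ is stationary, so the chain rule gives
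\[ \log |X| \ge H(\lambda_0,\dots,\lambda_N) \ge (N+1)(1-q\delta)\log q. \]
By the choice of $N$ and $q$ we must have $q\delta>1/2$. As $6^N \le 6|X|^{1/j}$, we deduce $f \ge |X|^{1-1/j}/(12q)$.

Now we construct good actions. Let $\Omega = \Z \cup \{p_1,p_2,\dots\}$. Let $z$ add $1$ to each integer and fix each $p_i$. Let $y$ fix the integers $i \le 0$ and act as $\cdots \to p_2 \to p_1 \to 1 \to 2 \to \cdots$. Let $\rho = (p_1\ p_2)$ and $\sigma = (0\ p_1)$. Then $\rho z = z\rho$ and $yz = zy\sigma$, and $w$ fixes $0$ and $p_1$, so commutes with $\sigma$. The group $\Gamma$ generated by these permutations is amenable, as its finitely supported elements form a locally finite normal subgroup with abelian quotient.

Let $A \subseteq \Gamma$ be finite, $\Omega_0 = \{g^{-1}0: g \in A\}$ and $X = A \times \Z_q^{\Omega_0}$. Each $u \in \{y,z,\rho,\sigma\}$ acts by $(g,\xi) \mapsto (ug,\xi)$ when $ug \in A$, extended arbitrarily to a permutation. Let $\tau$ add $1$ to $\xi(g^{-1}0)$, and put $\lambda(g,\xi) = \xi(g^{-1}0)$. We realise this function $\lambda$ by taking two copies of $X$, and letting $t_i$ swap the two copies of $x$ unless $\lambda(x)=i$. Away from the boundary of $A$ we have $\lambda_i(g,\xi) = \xi(g^{-1}i)$. Now $\rho$ and $\sigma$ fix $1$, while $y$ fixes $0$ and maps $1$ to $2$. It follows that $(g,\xi)$ passes whenever $ug \in A$ for all words $u$ of length at most $3$ in $y,z,\rho,\sigma$ and their inverses. Taking $A$ from a F{\o}lner sequence completes the proof. \qed

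\medskip

Divisibility conditions are linear, so our next step is to make tests linear. We write $[x]$ for the basis vector of $\Z^X$ corresponding to $x \in X$.

\begin{defn}
A {\em system} consists of a finite set $W$ of variables, including two called $e$ and $J$, and a finite set $\mc{E}$ of integer arrays $c=(c_{uv}: u,v \in W)$, each with sum zero. An {\em assignment} on a finite set $X$ gives each variable a permutation of $X$, with $e$ the identity. A point $x$ is {\em satisfied} if $Jx \ne x$ and $\sum_{u,v} c_{uv}[uvx] = 0$ for all $c \in \mc{E}$.
\end{defn}

\begin{lemma} \label{linear}
Given a test, one can compute a system with $S \subseteq W$ such that
\begin{enumerate}
\item in any assignment, every satisfied point passes the test for the resulting action of $S$,
\item any action on $X$ with $f$ failing points gives an assignment on $X \times \Z_2$ in which $J$ has no fixed point and at most $2f$ points are not satisfied.
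\end{enumerate}
\end{lemma}

\nib{Proof.}
In the equations below we read $[vx]$ as $[evx]$ and $[x]$ as $[eex]$. We introduce a variable $\overline{w}$ for each suffix $w$ of a word in $K$, using $e$ for the empty word. For suffixes $uw$ and $u^{-1}w$ with $u \in S$ we impose $[\overline{uw}\,x] = [u\,\overline{w}x]$ and $[u\,\overline{u^{-1}w}\,x] = [\overline{w}x]$ respectively. Thus $\overline{w}x = wx$ at any satisfied point $x$.

As in \cite{BCV}, we store a bit at $x$ as a choice between $x$ and $Jx$. Write $\gen{v} = [vx]-[x]$. We introduce variables $\zeta_A$ for $A \in \mc{D}$, and $\varphi_w$, $\chi_{w,i}$, $\xi_{w,i}$ for $w \in K$ and $i \in [3]$, with the equations
\begin{gather}
\sum_{A} \gen{\zeta_A} = \gen{J}, \qquad \sum_{A \ni w} \gen{\zeta_A} = \gen{\varphi_w}, \qquad \gen{\varphi_w} + \sum_i \gen{\chi_{w,i}} = \gen{J}, \label{e1} \\
[\overline{w}\varphi_w x] + [x] = [\overline{w}x] + [\varphi_w x], \label{e2} \\
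[\overline{w}\chi_{w,i}x] + [\chi_{w,i}\overline{w}x] + [\overline{w}\xi_{w,i}x] = [\overline{w}Jx] + 2[\overline{w}x]. \label{e3}
\end{gather}

For (i), let $x$ be satisfied. By \eqref{e1}, exactly one $A \in \mc{D}$ has $\zeta_A x = Jx$, and the other $\zeta_{A'}$ fix $x$. If $w \in A$ then $\varphi_w x = Jx \ne x$, so \eqref{e2} gives $wx=x$. If $w \in K \setminus A$ then $\varphi_w x = x$, so $\chi_{w,i}x = Jx$ for some $i$. If also $wx=x$ then the first two terms in \eqref{e3} differ from $[x]$, whereas the right side contains $[x]$ twice, which is impossible. So $A$ is the set of words in $K$ that fix $x$, and $x$ passes.

For (ii), let $S$ and the $\overline{w}$ act on the first coordinate. We identify a function $\chi:X \to \{0,1\}$ with the permutation $(x,i) \mapsto (x,i+\chi(x))$. Let $J$ be the constant function $1$. Let $\zeta_A$ indicate that $\{w \in K: wx=x\}=A$, and let $\varphi_w$ indicate that $wx=x$. Properly $3$-colour the cycles of $w$ of length at least $2$, let $\chi_{w,i}$ indicate colour $i$, and put $\xi_{w,i}(x) = 1-\chi_{w,i}(x)-\chi_{w,i}(wx)$. Then all equations hold at both points above any $x$ that passes. \qed

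\section{From permutations to congruences} \label{sec:cong}

Throughout this section we fix a test and its system $(W,\mc{E})$ from Lemma \ref{linear}. We aim to encode an assignment on $X$ by ordered triples in $[3] \times X$. There will be $T=|W|^2+1$ {\em types} of triple, namely the pairs $(u,v) \in W^2$ and a symbol $*$. The intended triples of types $(u,v)$ and $*$ are respectively
\begin{equation} \label{intended}
\big( (1,x),(2,vx),(3,uvx) \big) \quad \text{and} \quad \big( (1,x),(2,x),(2,Jx) \big), \qquad x \in X.
\end{equation}

\subsection{Solutions}

\begin{defn}
A {\em position} is a pair $(t,i)$, where $t$ is a type and $i \in [3]$. We partition the set $R$ of positions as $(R_1,R_2,R_3)$, putting $(t,i)$ in $R_i$, except that $(*,3)$ is in $R_2$. The {\em side} $(t,ij)$ is the unordered pair $\{(t,i),(t,j)\}$.

We work in one of two {\em formats}, $(s,r)=(T,3)$ or $(s,r)=(1,3T)$. We identify $R$ with $[s] \times [r]$ so that the three positions of any type have the same colour. Thus an arc places distinct vertices in the positions of its colour. It is a single typed triple in the first format, and consists of $T$ disjoint triples, one of each type, in the second.

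Let $L$ be a multiset of arcs. For a vertex $x$, the vector $L(x) \in \Z^R$ records how often $x$ occupies each position. For distinct $x,y$, the vector $L(xy)$ records how often the unordered pair $xy$ occupies each side. We extend this notation linearly to weighted sets of arcs.
\end{defn}

Consider the following linear forms in a vector $Z$ indexed by sides, for $u,v \in W$ and $c \in \mc{E}$:
\begin{gather}
Z_{(u,v),12} - Z_{(e,v),12}, \qquad Z_{(u,v),23} - Z_{(u,e),23}, \qquad Z_{(v,e),13} - Z_{(e,v),13}, \label{f1} \\
Z_{*,12} - Z_{(e,e),12}, \qquad Z_{*,13} - Z_{(e,J),12}, \label{f2} \\
\textstyle\sum_{u,v} c_{uv} Z_{(u,v),13}. \label{f3}
\end{gather}
The coefficients of each form sum to zero. We now compress all our requirements into two congruences.

\begin{lemma} \label{digits}
One can compute an integer $m_0$, an integer linear form $\alpha$ on $\Z^R$ with $\alpha(1_{R_j})=1$ for $j \in [3]$, and an integer combination $\beta$ of the forms \eqref{f1}--\eqref{f3}, with the following properties. Let $a,b \ge m_0$, and let $Y,Z$ be non-negative integer vectors with coordinate sums at most $6T$.
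\begin{enumerate}
\item If $\alpha(Y) \equiv 1$ mod $b$ then $Y=1_{R_j}$ for some $j$.
\item If $\beta(Z) \equiv 0$ mod $a$ then all the forms \eqref{f1}--\eqref{f3} vanish at $Z$.
\end{enumerate}
\end{lemma}

\nib{Proof.}
Fix $p_j \in R_j$. Let $\alpha_0(Y) = Y_{p_1}+Y_{p_2}+Y_{p_3}$, and let $\alpha_1,\alpha_2,\dots$ be the forms $Y_p - Y_{p_j}$ with $j \in [3]$ and $p \in R_j$. List \eqref{f1}--\eqref{f3} as $\beta_0,\beta_1,\dots$. Put $\alpha = \sum B^i \alpha_i$ and $\beta = \sum B^i\beta_i$, where $B$ exceeds all $|\alpha_i(Y)|+1$ and $|\beta_i(Z)|$ for the finitely many relevant $Y,Z$. Let $m_0$ exceed all the corresponding $|\alpha(Y)-1|$ and $|\beta(Z)|$. Then each congruence is an equality, and holds digit by digit. This gives (ii). In (i) we find that $Y$ is constant on each $R_j$, with three non-negative values summing to $1$. \qed

\medskip

For the rest of the section we fix a format and coprime $a,b \ge m_0$, and write $m=ab$.

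\begin{defn}
A {\em solution} of {\em size} $\ell$ on a nonempty set $V$ is a multiset $L$ of arcs, with $\ell$ of each colour, such that for all distinct $x,y \in V$ we have
\[ \alpha(L(x)) \equiv 1 \text{ mod } b \qquad \text{and} \qquad \beta(L(xy)) \equiv 0 \text{ mod } a. \]
It is {\em proper} if no arc is repeated.
\end{defn}

\subsection{Small solutions give good actions}

\begin{lemma} \label{sound}
Let $C=(10T)^4$. If there is a solution of size $\ell = n/3+E$ on $n$ vertices then $E \ge 0$, and there is an action on a set $X$ with $|X| \ge n/3-CE$ that has at most $CE$ failing points.
\end{lemma}

\nib{Proof.}
Let $L$ be the solution, viewed as a multiset of typed triples. Give each vertex $x$ the weight
\[ \omega(x) = \sum_{j=1}^3 |R_j|^{-1} \sum_{p \in R_j} L(x)_p. \]
Each position is occupied $\ell$ times, so the total weight is $3\ell = n+3E$. Call $x$ {\em light} if $\omega(x)<2$ and {\em heavy} otherwise. A light vertex $x$ is in at most $6T$ triples. By Lemma \ref{digits}, $L(x)=1_{R_j}$ for some $j$, and \eqref{f1}--\eqref{f3} vanish at $L(xy)$ for every $y \ne x$. Let $V_j$ be the set of light vertices with $L(x)=1_{R_j}$.

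Light vertices have weight $1$. So $E \ge 0$, there are at most $3E$ heavy vertices, and they have total weight at most $6E$. Thus they have at most $18TE$ incidences with triples. In particular $X:=V_1$ has size at least $\ell-18TE$. Say that two vertices are adjacent if they lie in a common triple, and that $x$ is {\em deep} if all vertices within distance $4$ of $x$ are light. A light vertex has at most $6T$ neighbours, so the number of vertices that are not deep is at most
\[ 3E + 36TE\big(1+6T+(6T)^2+(6T)^3\big) \le CE. \]
By Lemma \ref{linear}(i), it suffices to find an assignment on $X$ that satisfies all its deep points.

A vertex of $V_i$ lies in exactly one triple of each type $(u,v)$, where it is the $i$th entry. For $x \in V_1$ let $g_v x$ be the second entry of its $(e,v)$-triple. For $y \in V_2$ let $h_u y$ be the third entry of its $(u,e)$-triple. By the first two forms in \eqref{f1}, these are also the corresponding entries of their $(u,v)$-triples. So if $x \in V_1$ has only light neighbours then its $(u,v)$-triple is $(x,g_v x,h_u g_v x)$, and the third form gives
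\begin{equation} \label{swap}
h_v g_e x = h_e g_v x \quad \text{for all } v \in W.
\end{equation}
For $x,x' \in V_1$ put $\pi_v x = x'$ if $g_v x$ is light and equals $g_e x'$. A light vertex has at most one preimage under each of $g_v$ and $g_e$, so $\pi_v$ is a partial injection. We extend it to a permutation of $X$, taking $\pi_e$ to be the identity.

Let $x \in X$ be deep, $x'=\pi_v x$ and $x''=\pi_u x'$. Both values come from the partial injections, and $x'$ has only light neighbours. By \eqref{swap} at $x'$,
\[ h_u g_v x = h_u g_e x' = h_e g_u x' = h_e g_e x''. \]
This vertex is light, as is $g_e x''=g_u x'$, so $x''=\pi_u\pi_v x$ is the first entry of the $(e,e)$-triple containing $h_u g_v x$. By \eqref{f3} we have $\sum c_{uv}[h_u g_v x]=0$ for each $c \in \mc{E}$. Mapping each vertex here to the first entry of its $(e,e)$-triple gives $\sum c_{uv}[\pi_u\pi_v x]=0$. Finally, by \eqref{f2} the $*$-triple containing $x$ is $(x,g_e x,g_J x)$. Its entries are distinct, so $\pi_J x \ne x$. \qed

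\subsection{Good actions give small solutions}

We will often attach small structures to given vertices, using the following lemma to place their other vertices.

\begin{lemma} \label{greedy}
Fix $\Delta \ge 1$ and let $n$ be large. Suppose $Y_1,\dots,Y_t \subseteq [n]$ have size at most $\Delta$, where $t \le \Delta n$, and each vertex is in at most $\Delta$ of them. Then there are sets $Z_i \subseteq [n] \setminus Y_i$, of any prescribed sizes at most $\Delta$, such that each vertex is in at most $4\Delta^2$ of the sets $Y_i \cup Z_i$, and no pair in $Y_i \cup Z_i$ that meets $Z_i$ lies in $Y_j \cup Z_j$ for any $j \ne i$.
\end{lemma}

\nib{Proof.}
We enlarge the sets one vertex at a time. There are never more than $2\Delta^2 n$ incidences, so at least $n/2$ vertices are in fewer than $4\Delta^2$ sets. Only $O(1)$ of these share a current set with some vertex of the set being enlarged, and we add any other one. Each pair created by this step was previously in no set. \qed

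\medskip

Given an arc $\phi$, a {\em $t$-block} on $\phi$ has $r$ parts, where part $i$ consists of $\phi(i)$ and $t-1$ new vertices. Its arcs are all $t^r$ maps sending each $i$ into part $i$, with the colour of $\phi$. At levels below $r$ its degree vectors vanish mod $t$. Deleting $\phi$ gives a {\em punctured} block, in which every arc has a new vertex. As $r \ge 3$, a punctured $m$-block has the same effect on our congruences as the arc $\phi$ with weight $-1$.

\begin{lemma} \label{complete} \
\begin{enumerate}
\item For all large $n$ divisible by $3$ there is a proper solution on $n$ vertices.
\item There is a constant $C'$ such that if some action on $X \ne \emptyset$ has $f$ failing points, then for some $n$ there is a proper solution on $n$ vertices of size at most $(1/3+C'f/|X|)n$.
\end{enumerate}
\end{lemma}

\nib{Proof.}
For (i), let $V=[3] \times \Z_{n/3}$ and fix an injection $\iota:R \to \Z_{n/3}$. For each colour and each $z \in \Z_{n/3}$, take the arc that puts $(j,z+\iota(p))$ in each position $p \in R_j$ of that colour. These arcs give each vertex a vector $1_{R_j}$. Choose $\mu \in [m]$ with $\mu \equiv 0$ mod $a$ and $\mu \equiv -1$ mod $b$. Replace each arc by $\mu$ punctured $m$-blocks on it, placing the new vertices by Lemma \ref{greedy}. The result is a proper solution.

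For (ii), implied constants will not depend on the action. Take the assignment on $X'=X \times \Z_2$ from Lemma \ref{linear}(ii). Let $V=[3] \times X' \times \Z_T$, with parts $V_1,V_2,V_3$ according to the first coordinate, and identify the types with $\Z_T$. For each $x \in X'$, $z \in \Z_T$ and type $t$, put the triple \eqref{intended} of type $t$ at $x$ in the layer $z+t$. For fixed $(x,z)$ these $T$ triples are disjoint, and in the second format we join them into one arc. We obtain a set $L$ with $|V|/3$ arcs of each colour, and $L(x)=1_{R_j}$ for $x \in V_j$.

The forms \eqref{f1} and \eqref{f2} vanish at every $L(xy)$. So do the forms \eqref{f3}, unless the pair consists of some $x \in V_1$ above an unsatisfied point and some $y \in V_3$. Hence it remains to correct the matrix $Q = (\beta(L(xy)): x \in V_1, y \in V_3)$, whose entries have absolute sum $O(f)$. Let $\beta_{uv}$ be the coefficient in $\beta$ of the side $((u,v),13)$. Then $Q$ is a combination of permutation matrices with coefficients $\beta_{uv}$. As $\sum \beta_{uv}=0$, its row and column sums are zero.

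Suppose $Q \ne 0$, and let $g$ be the greatest common divisor of the $\beta_{uv}$. Call a matrix a {\em square} if it has $1$ at $(x,y)$ and $(x',y')$, has $-1$ at $(x,y')$ and $(x',y)$, and is zero elsewhere. Then $Q/g$ is a sum of $O(f)$ squares. Indeed, any positive entry has a negative entry in its row and one in its column, and subtracting the square through these three entries reduces the absolute sum.

Now take four arcs that put $x$ or $x'$ in position $((u,v),1)$, put $y$ or $y'$ in position $((u,v),3)$, and otherwise agree. Give them alternating signs. Adding this signed quadruple to $L$ changes no vertex vector, adds $\pm\beta_{uv}$ times a square to $Q$, and affects no other pair. As $g$ is an integer combination of the $\beta_{uv}$, we can cancel $Q$ by $O(f)$ quadruples.

We replace each negative arc in a quadruple by one punctured $m$-block and each positive arc by $m-1$ of them, making $2m$ in all. To keep the colours balanced, for each quadruple and each other colour we also add $2m$ punctured $m$-blocks on a single arc, which does not affect the congruences. Finally, we take many disjoint copies of the whole construction, so that Lemma \ref{greedy} can place the new vertices of the blocks within their union. This gives a proper solution, with $|V|/3+O(f)$ arcs of each colour for each copy of $V$. \qed

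\subsection{Tracking solutions}

We summarise the section in a form that applies to both of our packing problems.

\begin{defn}
Let $\ell(n)$ be defined for all large $n$ in an arithmetic progression of multiples of $3$. We say that it {\em tracks solutions} if for large $n$ in the progression
\begin{itemize}
\item[(A)] there is a solution of size $\ell(n)$ on $[n]$, and
\item[(B)] for each fixed $\Delta$, if there is a solution of size $\ell$ on $[n]$ with maximum degree at most $\Delta$ then $\ell(n) \le \ell+O(1)$.
\end{itemize}
We also use this term if (A) and (B) both hold with `proper solution' in place of `solution'.
\end{defn}

\begin{lemma} \label{track}
If $\ell(n)$ tracks solutions then $\ell(n)/n$ converges to some $\gamma$.
\begin{enumerate}
\item For the test of Lemma \ref{slow} we have $\gamma=1/3$ and $\ell(n)-n/3 = \Omega(n^{1-1/j})$.
\item For the test of Theorem \ref{AL} we have $\gamma=1/3$ if $M$ halts, and $\gamma \ge 1/3+\varepsilon/(6C)$ otherwise.
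\end{enumerate}
\end{lemma}

\nib{Proof.}
Let $\gamma$ be the infimum of $\ell_1/n_1$ over all solutions (or all proper solutions, as appropriate) of size $\ell_1$ on $n_1$ vertices. Then $\ell(n) \ge \gamma n$ by (A). Given any such solution, we can cover $[n]$ by disjoint copies of it and one solution of bounded order from Lemma \ref{complete}(i). So $\ell(n) \le \ell_1 n/n_1+O(1)$ by (B), and $\ell(n)/n \to \gamma$.

By Lemma \ref{sound} we have $\gamma \ge 1/3$. By Lemma \ref{complete}(ii), equality holds in (i) and in the halting case of (ii). Now write $\ell(n)=n/3+E$ and take $X$ from Lemma \ref{sound}. Either $CE \ge n/6$, or $|X| \ge n/6$ and at most $CE$ points fail. In both cases the required lower bounds on $E$ follow. \qed

\section{Partial Steiner systems} \label{sec:steiner}

In this section we use the second format, so an arc is an injection defined on $R$. Choose $k \equiv 3$ mod $6$ with $k>2m_0+3$, and put
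\[ a=k-2, \qquad b=(k-1)/2, \qquad c=k/3. \]
These are pairwise coprime, $a$ is coprime to $6$, and $b$ is coprime to $3$. Also $\binom{k-1}{2}=ab$ and $\binom{k}{3}=abc$. In any $3$-graph $G$, the degrees of the pairs at a vertex sum to twice its degree, and the vertex degrees sum to $3|G|$. So $G$ is $K^3_k$-divisible iff $a$ divides all pair degrees, $b$ divides all vertex degrees, and $c$ divides $|G|$.

We now write the coefficients of $\alpha$ and $\beta$ into the degrees of a $3$-graph. The two weightings in the proof are standard from the theory of integral designs (see \cite{GJ}).

\begin{lemma} \label{F}
Given $N$, one can compute a $3$-graph $F$ with $R \subseteq V(F)$ and no edge inside $R$ such that
\begin{enumerate}
\item mod $b$, the degree of each $p \in R$ is its coefficient in $\alpha$, and all other vertex degrees are $0$,
\item mod $a$, the degree of each side is its coefficient in $\beta$, and all other pair degrees are $0$,
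\item $|F| \ge N$ and $c$ divides $|F|$.
\end{enumerate}
\end{lemma}

\nib{Proof.}
First we satisfy (i) and (ii) by a weighted $3$-graph. For each $p \in R$ add three new vertices. Among these four vertices, give weight $t$ to the three triples containing $p$ and $-2t$ to the other one. Then $p$ has degree $3t$ and the new vertices have degree $0$. Choose $t \equiv 0$ mod $a$ so that $3t$ has the required value mod $b$.

For each side add three new vertices. Among these five vertices, give a triple weight $2t$, $-t$ or $2t$ according as it has two, one or no vertices in the side. Then the side has degree $6t$ and all other pairs have degree $0$. Choose $t \equiv 0$ mod $b$ so that $6t$ has the required value mod $a$.

Next we remove the weights. In the complete tripartite $3$-graph $P$ with parts of size $m=ab$, all degrees of vertices and pairs are multiples of $m$. For each triple, with weight $t$ say, choose $t' \in [m]$ with $t' \equiv -t$ mod $m$. Take $t'$ copies of $P$ that contain the triple as an edge and otherwise use new vertices, and delete the triple from each. The union of all these satisfies (i) and (ii) and has no edge inside $R$. As $|P|=m^3$ is coprime to $c$, we obtain (iii) by adding disjoint copies of $P$. \qed

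\medskip

\nib{Proof of Theorem \ref{steiner}.}
Let $n \equiv k(k-1)$ mod $k(k-1)(k-2)$. Then $a \mid n-2$ and $6bc \mid n$, so $\binom{n-1}{2} \equiv 1$ mod $b$ and $c \mid \binom{n}{3}$.

Consider $\ell$ edge-disjoint embeddings of $F$ in $K^3_n$, and let $L$ be the multiset of their restrictions to $R$. In the union of the copies, a vertex $x$ has degree $\alpha(L(x))$ mod $b$, a pair $xy$ has degree $\beta(L(xy))$ mod $a$, and the number of edges is a multiple of $c$. So the complement of this union is $K^3_k$-divisible iff $L$ is a solution.

Let $\ell(n)$ be the least number of copies of $F$ whose removal leaves a $K^3_k$-decomposable $3$-graph. By Lemma \ref{greedy}, any solution of bounded maximum degree extends to embeddings of $F$ whose union has bounded maximum degree. They are edge-disjoint, as $F$ has no edge inside $R$. Theorem \ref{decomp}(i) then decomposes the complement. Such solutions exist, by taking disjoint unions of those in Lemma \ref{complete}(i). So $\ell(n)$ is defined for large $n$ and satisfies (B). It satisfies (A) by the previous paragraph. Thus $\ell(n)$ tracks solutions, and
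\[ D(n,k,F) = \big( \tbinom{n}{3} - |F| \ell(n) \big) / \tbinom{k}{3}. \]

Let $\kappa_0 = |F|/\big(3\binom{k}{3}\big)$. Part (i) follows from Lemma \ref{track}(i), with $1-1/j>\theta$ and $\kappa=\kappa_0$.

For part (ii), given a Turing machine $M$ we compute in turn its test, the system, the forms $\alpha$ and $\beta$, and then $k$ and $F$ with $|F| \ge 18C\binom{k}{3}/\varepsilon$. By Lemma \ref{track}(ii) the constant $\kappa$ exists. It equals $\kappa_0$ if $M$ halts, and is at least $\kappa_0+3$ otherwise. An estimate within $1$ would therefore decide the halting problem. \qed

\section{Coloured and directed hypergraphs} \label{sec:di}

Here we treat both formats together, as they give the two classes in Theorem \ref{di}. There is no longer an $F$ to carry the forms $\alpha$ and $\beta$, so we build them into the divisibility conditions of $H$.

Choose a multiple $n_0$ of $3$ such that $b := 3(n_0-1)_{r-1}-1$ exceeds $m_0$ and $r$, and a prime $a>b$. Every prime up to $r$ divides $3(r-1)!$, and so divides $b+1$. Thus $m=ab$ is coprime to $r!$. Let $m'=m^r$.

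We call a set $G$ of arcs, possibly with weights in $\Z_{m'}$, {\em null} if all $\alpha(G(x)) \equiv 0$ mod $b$ and all $\beta(G(xy)) \equiv 0$ mod $a$.

\begin{lemma} \label{H}
One can compute a simple balanced $H$ that is a vertex-disjoint union of null digraphs, called its pieces, with the following property. For any null digraph $G$ and $0 \le i \le r$, each degree vector of $G$ at level $i$ is an integer combination of degree vectors of the pieces at level $i$.
\end{lemma}

\nib{Proof.}
For each null $\Z_{m'}$-weighting $\omega$ of the arcs on $[2r]$ we construct a piece $H_\omega$. On each arc $\phi$ we put $t$ punctured $m'$-blocks with separate new vertices, where $0 \le t<m'$ and $t \equiv -\omega_\phi$. Then $H_\omega$ is simple, and at levels below $r$ its degree vectors agree with those of $\omega$ mod $m'$. In particular it is null.

The nonzero $\omega$ come in pairs $\pm\omega$, as $m'$ is odd, so the total number of arcs of each colour in these pieces is a multiple of $m'$. An unpunctured $m$-block is null and has $m'$ arcs. We add such blocks as further pieces, at least one of each colour, so that the disjoint union $H$ of all pieces is balanced. The degree vectors of these blocks at level $i$ include $m^{r-i}$ times each unit vector. This settles the case $i=r$, and for $i<r$ it allows us to work mod $m'$.

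Let $G$ be null, let $\psi:[i] \to V(G)$ be injective with $i<r$, and let $Y$ be its image. Let $U$ be a set of $r$ new vertices. Replace each arc $\phi$ of $G$ by the average of all arcs of its colour that agree with $\phi$ on $\phi^{-1}(Y)$ and map the rest of $[r]$ into $U$. The denominators divide $r!$, so we obtain a $\Z_{m'}$-weighting $\omega$ on $Y \cup U$. It agrees with $G$ in its degree vector at $\psi$, and at all vertices and pairs in $Y$. For $x \in Y$ and distinct $u,u' \in U$ we have
\[ \omega(u) = \frac1r \sum_{y \notin Y} G(y), \qquad \omega(xu) = \frac1r \sum_{y \notin Y} G(xy), \qquad \omega(uu') = \binom{r}{2}^{-1} \!\!\sum_{\{y,y'\} \cap Y = \emptyset} G(yy'). \]
So $\omega$ is null. Regarding $Y \cup U$ as a subset of $[2r]$, we have $G(\psi)^* \equiv H_\omega(\psi)^*$ mod $m'$. \qed

\medskip

\nib{Proof of Theorem \ref{di}.}
Let $H$ be as in Lemma \ref{H}, with $h$ arcs of each colour. Let $n \equiv n_0$ mod $3b$. In $KD^{r,s}_n$ each vertex occupies each position $(n-1)_{r-1}$ times, so $\alpha$ takes the value $3(n-1)_{r-1} \equiv 1$ mod $b$. Each pair occupies all sides equally often, so $\beta$ takes the value $0$. Hence a balanced $L \subseteq KD^{r,s}_n$ is a solution iff its complement is null.

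We claim that $\ell(n,H)$ satisfies (A) and (B) for proper solutions. A union of arc-disjoint copies of $H$ is null and balanced, so the leave of any packing is a proper solution. This gives (A).

For (B), let $L$ be a proper solution of bounded maximum degree. Its complement $G$ is null, with $g$ arcs of each colour, say. At level $0$ a degree vector lists the numbers of arcs of each colour. By Lemma \ref{H}, $(g,\dots,g)$ is an integer combination of these vectors for the pieces. Their sum is $(h,\dots,h)$, so $(g_0,\dots,g_0)$ is also such a combination, where $g_0$ is the least residue of $g$ mod $h$. Adding a large constant to all coefficients, we obtain a multiset of pieces with $g_1$ arcs of each colour, where $g_1 \equiv g$ mod $h$. Its size can be bounded independently of $n$, as there are only finitely many $g_0$.

By Lemma \ref{greedy} we can delete arc-disjoint copies of these pieces from $G$. The remaining digraph $G'$ is null and has $g-g_1$ arcs of each colour. It is $H$-divisible at level $0$ as $h \mid g-g_1$. It is $H$-divisible at the other levels by Lemma \ref{H}, since there each degree vector of a piece is a degree vector of $H$. By Theorem \ref{decomp}(ii), $G'$ has an $H$-decomposition. This proves (B).

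Part (i) now follows from Lemma \ref{track}(i) with $1-1/j>\theta$. For part (ii), given a Turing machine $M$ we can compute $H$, the progression and $\eta=\varepsilon/(18C)$. By Lemma \ref{track}(ii) the limit is $1/3$ if $M$ halts and is at least $1/3+3\eta$ otherwise. An estimate within $\eta$ would therefore decide the halting problem. \qed

\section{Perspectives} \label{sec:end}

Our results do not cover packings by one uncoloured and undirected hypergraph with an unrestricted leave, and in particular do not cover constant weight codes. There each divisibility condition is a single congruence in which all edges count equally, so there is no evident place to put the forms $\alpha$ and $\beta$. Is the $K^r_k$-packing number of $K^r_n$ eventually a quasi-polynomial for all $k>r$? By Theorem \ref{di}, a positive answer cannot come from an argument that works in the generality of the decomposition theorems of \cite{K3}.

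Several quantitative questions also remain. The block size in Theorem \ref{steiner}(ii) depends on the Turing machine, and we do not know if it can be fixed, say $k=4$. The gap in Theorem \ref{di}(ii) also depends on the machine, and it would be interesting to know whether the size of an optimal leave can be computed to within an absolute constant factor. Finally, our theorems exclude an algorithm that works for all $H$, but say nothing about the arithmetic nature of an individual limit $\gamma$. Can it be irrational, or even a non-computable number?

\end{document}
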